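\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Span}{{\rm Span}}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Invariants of finite classical groups and parabolic subgroups]{Modular invariants of finite classical groups and their parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a minimal generating set for the ring of invariants of every parabolic subgroup of the symplectic, unitary or orthogonal group of a non-degenerate form over a finite field of any characteristic. We show that these rings are Gorenstein and determine which are complete intersections. The symplectic case proves a conjecture of Chen, Shank and Wehlau. We also compute the invariants of the classical groups themselves and of their Sylow $p$-subgroups. This completes the computation for the finite orthogonal groups: the ring of invariants is always a complete intersection and, as conjectured by Campbell, Shank and Wehlau, it is generated by at most two elements over the Steenrod algebra.
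\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the invariants of all parabolic subgroups of the finite symplectic, unitary and orthogonal groups, acting on their defining representations. Chen, Shank and Wehlau \cite[\S 5]{Glue} found generators for the maximal parabolic subgroups and the Sylow $p$-subgroup of a symplectic group. They showed that the stabiliser of a line gives a complete intersection, and they made a conjecture for an arbitrary parabolic subgroup of a symplectic group. We treat the three families together, in every characteristic. For the stabiliser of any flag $0=W_0\subset W_1\subset\cdots\subset W_\ell$ of totally singular subspaces, we give a minimal generating set for the ring of invariants (Theorem~\ref{gen_thm}). The ring is always Gorenstein, and it is a complete intersection exactly when $\dim W_s=s$ for all $s$ (Theorem~\ref{ci_thm}). The conjecture of \cite{Glue} follows (Corollary~\ref{conj_cor}).

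The case $\ell=0$ is the classical group itself. The symplectic invariants are due to Carlisle and Kropholler \cite[\S 8.3]{Ben} and the unitary invariants to Chu and Jow \cite{CJ}. Apart from small dimensions, the orthogonal invariants were known over $\F_2$, by Kropholler, Mohseni Rajaei and Segal \cite{KRS}, and in two cases settled by Campbell, Shank and Wehlau: plus type in odd characteristic \cite{CSW24}, and odd dimension in even characteristic \cite{CSW25}. The other cases in odd characteristic are described in \cite{CSW24} as work in progress. Theorem~\ref{full_thm} covers all the remaining orthogonal groups. Theorem~\ref{sylow_thm} shows that the invariants of a Sylow $p$-subgroup form a complete intersection. This was known for symplectic groups \cite{Glue}, for plus type in odd characteristic \cite{CSW24} and in some small dimensions \cite{FF}. We assume that the polar form of a quadratic form is non-degenerate. This excludes the groups of \cite{CSW25}, for which Theorem~\ref{ci_thm} is false (Example~\ref{defect_ex}).

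Several ingredients come from earlier work. The invariants $d_i$, the system of parameters and the shape of the bases are modelled on \cite{CSW24}. The idea of reducing a parabolic subgroup to the Chen--Wehlau theorem on a vector and a covector \cite{CW} is from \cite{Glue}. There the reduction uses the additivity of certain orbit products, which fails for unitary and orthogonal groups, so we carry it out in an initial algebra. We avoid computing relations by using the hyperplane formula of Benson and Crawley-Boevey \cite{BCB}. We do not determine the relations for the rings which are not complete intersections.

Throughout, $\F=\F_q$ has characteristic $p$, the vector space $V$ has dimension $n$ over $\F$, and $S=\F[V]$ is the symmetric algebra on $V^*$. A subgroup $H\le\GL(V)$ acts on $S$ on the right, with ring of invariants $S^H$. A homogeneous system of parameters in $S^H$ generates $S^H$ if the product of its degrees is $|H|$ \cite[3.7.5]{DK}. For variables $x=(x_1,\ldots,x_k)$, the Dickson invariants $D_i(x)$ are defined by
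$$\prod_{\lambda\in\Span_\F(x)}(T+\lambda)=\sum_{i=0}^kD_i(x)T^{q^{k-i}}.$$
We write $[j]=(q^j-1)/(q-1)$. Our references are \cite{Ben} and \cite{DK} for invariant theory, \cite{BH} for commutative algebra and \cite{Tay} for classical groups.

Section~\ref{forms_sec} constructs the invariants we need, and Section~\ref{tools_sec} collects two tools from commutative algebra. Section~\ref{rad_sec} treats unipotent radicals and Sylow subgroups, Section~\ref{full_sec} the classical groups, and Section~\ref{para_sec} their parabolic subgroups. Section~\ref{app_sec} gives applications to Steenrod operations and to the groups ${\rm SU}$, ${\rm SO}$ and $\Omega$.

\section{Forms and Their Invariants}\label{forms_sec}

Let $G$ be the isometry group of one of the following structures on $V$.
\begin{itemize}
\item \emph{Symplectic case}: a non-degenerate alternating form $\beta$. Put $c=q$.
\item \emph{Unitary case}: a non-degenerate Hermitian form $\beta$, linear in its first argument. Here $q$ is a square. Put $c=\sqrt q$.
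\item \emph{Orthogonal case}: a quadratic form $Q$ with non-degenerate polar form $\beta$. Put $c=1$.
\end{itemize}
Define $\nu\in\{0,1,2\}$ by $c^2=q^\nu$. Let $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. A subspace is \emph{totally singular} if $\beta$, and in the orthogonal case $Q$, vanishes on it. We call a vector $u$, and also the linear form $\beta(\cdot,u)$, \emph{singular} if $\F u$ is totally singular. Let $w$ be the Witt index. In this notation the standard counts \cite{Tay} are uniform: there are $[w](cq^{n-w-1}+1)$ singular lines, and
\begin{equation}\label{order_eq}
|G|=(cq^{n-w-1})^w\prod_{i=1}^w(q^i-1)\prod_{i=0}^{n-w-1}(cq^i+1).
\end{equation}

Choose a basis of $V$, let $J$ be the Gram matrix of $\beta$, and let $X$ be the column of coordinate functions. For columns $u,u'$ over an $\F$-algebra, let $u^{(m)}$ denote the entrywise $m$th power, and put $Fu=u^{(q)}$ and $\langle u,u'\rangle=u^TJu'^{(c)}$. Define
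$$\xi_i=\langle X,F^iX\rangle\quad(i\ge0),\qquad\text{except that $\xi_0=Q$ in the orthogonal case.}$$
Then $\xi_i\in S^G$ has degree $cq^i+1$. In the symplectic case our $\xi_i$ is, up to sign, the $\xi_{i+1}$ of \cite{Glue}. Put $\xi_{-1}=0$. Since $J^T=\varepsilon J^{(c)}$,
\begin{equation}\label{gram_eq}
\langle F^aX,F^bX\rangle=\begin{cases}\xi_{b-a}^{q^a}&\text{if }a\le b,\\ \varepsilon\,\xi_{a-b-\nu}^{cq^b}&\text{if }a>b,\end{cases}
\end{equation}
except that the value for $a=b$ in the orthogonal case is $2\xi_0^{q^a}$.

For $1\le i\le w$, let $d_i=d_i(V)\in S^G$ be the homogeneous component of degree $c(q^{n-1}-q^{n-1-i})$ of
$$\prod_{\lambda\in V^*\text{ singular}}(1+\lambda).$$
In the symplectic case $d_i$ is the Dickson invariant $D_i(X)$.

\begin{notation}\label{k_not}
Fix mutually orthogonal hyperbolic pairs $e_j,f_j$ for $1\le j\le w$, with $\beta(f_j,e_j)=1$. For $0\le k\le w$, put
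$$W=\Span(e_1,\ldots,e_k),\qquad W'=\Span(f_1,\ldots,f_k),\qquad V'=(W\oplus W')^\perp,$$
$$n'=n-2k,\qquad N=n-k-1,\qquad M=cq^N.$$
Let $y_j$ and $x_j$ be the coordinates dual to $e_j$ and $f_j$. Write $x=(x_1,\ldots,x_k)$ and $y=(y_1,\ldots,y_k)$, and let $z=(z_1,\ldots,z_{n'})$ be coordinates on $V'$. The objects $S'=\F[z]$, $G'$ and $\xi'_i$ are those attached to $V'$. The stabiliser of $W$ in $G$ is $(\GL(W)\times G')\ltimes E$. Here $\GL(W)\times G'$ preserves $W$, $V'$ and $W'$, while $E$ consists of the isometries acting trivially on $W$, $W^\perp/W$ and $V/W^\perp$. We have
$$|E|=c^kq^{kn'+k(k-1)/2}.$$
Let $\psi:S'\to S$ be the algebra homomorphism given on linear forms by
$$\psi(\mu)=\prod_{\lambda\in\Span(x)}(\mu+\lambda)=\sum_{s=0}^kD_s(x)\mu^{q^{k-s}}.$$
It is injective and $G'$-equivariant, and its image is fixed by $\GL(W)\ltimes E$. Finally, let $Y_j$ be the product of the singular forms in $y_j+\Span(x,z)$. It is fixed by $G'\ltimes E$.
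\end{notation}

For $f\in S$, let $\ini(f)$ be the sum of the terms of $f$ of highest total degree in $y$.

\begin{lem}\label{in_lem}
Suppose $k\ge1$. Put $v_j=y_j^M$ and $\eta_i=\sum_{j=1}^kx_jy_j^{cq^i}$. Then $\ini(\xi_i)=\eta_i$, $\ini(Y_j)=v_j$, and $\ini(d_i)=D_i(v)$ for $i\le k$. The restriction of $d_i$ to $W$ is $D_i(y)^M=D_i(v)$ for $i\le k$ and is zero for $i>k$.
\end{lem}

\begin{proof}
We have $\xi_i=\sum_j(x_jy_j^{cq^i}+\varepsilon y_jx_j^{cq^i})+\xi_i'$, except that $Q=\sum_jx_jy_j+\xi'_0$. This gives $\ini(\xi_i)$.

Fix $0\ne f\in W'$ and $u'\in V'$. For $u\in W$, whether $f+u'+u$ is singular depends only on $\beta(f,u)$, and in each of the three cases it is singular for exactly $c$ values of $\beta(f,u)$. So $f+W^\perp$ contains $cq^{n'+k-1}=M$ singular vectors. Equivalently, each non-zero $\lambda\in\Span(y)$ is the restriction to $W$ of exactly $M$ singular forms. Thus $\ini(Y_j)=y_j^M$, and the product defining the $d_i$ restricts to
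$$\prod_{\lambda\in\Span(y)}(1+\lambda)^M=\sum_{i=0}^kD_i(y)^M.$$
The claims about $d_i$ follow on comparing degrees.
\end{proof}

\begin{lem}\label{psi_lem}
Suppose $k\ge1$. Then $\psi(\xi'_i)-\xi_i^{q^k}$ is a polynomial in $D_1(x),\ldots,D_k(x)$ and $\xi_0,\ldots,\xi_{i+k}$, each term of which involves some $D_s(x)$ and some $\xi_j$.
\end{lem}

\begin{proof}
The column $\widetilde X=\sum_{s=0}^kD_s(x)F^{k-s}X$ has $x$-coordinates zero and $z$-coordinates $\psi(z_j)$. Hence $\psi(\xi_i')=\xi_i(\widetilde X)$. Unless $\xi_i=Q$, this equals
$$\sum_{r,s=0}^kD_r(x)D_s(x)^{cq^i}\langle F^{k-r}X,F^{k-s+i}X\rangle,$$
and we apply \eqref{gram_eq}. In the remaining case,
$$Q(\widetilde X)=\sum_sD_s(x)^2\xi_0^{q^{k-s}}+\sum_{r<s}D_r(x)D_s(x)\xi_{s-r}^{q^{k-s}}.$$
In both formulas the term involving only $D_0(x)=1$ is $\xi_i^{q^k}$.
\end{proof}

\begin{lem}\label{hsop_lem}
The invariants $\xi_0,\ldots,\xi_{n-w-1},d_1,\ldots,d_w$ form a homogeneous system of parameters.
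\end{lem}

\begin{proof}
Take $k=w$. Let $u\in\overline V=V\otimes\overline\F$ be a common zero, and let $Z$ be the span of $u,Fu,\ldots,F^Nu$. By \eqref{gram_eq}, $\langle Z,Z\rangle=0$, and in the orthogonal case $Q$ vanishes on $Z$. We claim that $FZ=Z$. This is clear if the spanning vectors are dependent, so suppose that $\dim Z=n-w$.

If $\nu\ge1$, then \eqref{gram_eq} gives $\langle Z+FZ,Z\rangle=0$, so $\dim(Z+FZ)\le w\le\dim Z$. If $\nu=0$, then $n=2w$, and $Z$ and $FZ$ are maximal totally singular subspaces of $\overline V$. They meet $W\otimes\overline\F$ in subspaces of equal dimension, so they lie in the same family. Thus $Z\cap FZ$ has even codimension in $Z$. This codimension is at most one, which proves the claim.

An $F$-stable subspace is spanned by its intersection with $V$. By Witt's theorem we may therefore assume $u\in W\otimes\overline\F$. Now all $D_i(y)$ with $i\ge1$ vanish at $u$ by Lemma~\ref{in_lem}, so $u=0$.
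\end{proof}

\section{Bases and Initial Algebras}\label{tools_sec}

For $H\le\GL(V)$, define $\delta(H)$ by expanding the Hilbert series of $S^H$ at $t=1$ as
$$\frac{1}{|H|(1-t)^n}\Big(1+\frac{\delta(H)}2(1-t)+\cdots\Big).$$
The hyperplane formula (\cite{BCB}, \cite[\S 3.13]{Ben}) states that $\delta(H)=\sum_Z\delta(H_Z)$, where $Z$ runs over the hyperplanes of $V$ and $H_Z$ is the pointwise stabiliser of $Z$. The next lemma is a case of the $s$-invariant criterion for freeness; see \cite{BC} and \cite[\S 2]{Elm}.

\begin{lem}\label{basis_lem}
Let $n\ge2$, let $h_1,\ldots,h_n\in S^H$ be a homogeneous system of parameters, and put $\Lambda=\F[h_1,\ldots,h_n]$. Let $\B\subset S^H$ be a set of homogeneous elements which is linearly independent over $\Lambda$ and has average degree $\bar b$. If
$$|\B|\cdot|H|=\prod_i\deg h_i\qquad\text{and}\qquad\sum_i(\deg h_i-1)-2\bar b=\delta(H),$$
then $\B$ is a $\Lambda$-basis of $S^H$.
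\end{lem}

\begin{proof}
The Hilbert series of $\Lambda\B$ is $\sum_{b\in\B}t^{\deg b}/\prod_i(1-t^{\deg h_i})$. The hypotheses say that its first two Laurent coefficients at $t=1$ agree with those for $S^H$. So the $\Lambda$-module $S^H/\Lambda\B$ has dimension at most $n-2$. In particular, each $f\in S^H$ is a combination of $\B$ over the fraction field of $\Lambda$. The annihilator of $f+\Lambda\B$ is generated by the least common denominator of the coefficients. It lies in no prime of height one, so it is $\Lambda$.
\end{proof}

\begin{lem}\label{delta_lem}
$\delta(G)=c[n]-[w](cq^{n-w-1}+1)$ and $\delta(E)=(c-1)[k]$.
\end{lem}

\begin{proof}
An isometry fixing $Z=u^\perp$ pointwise has the form $u'\mapsto u'+a\beta(u',u)u$. There is no condition on $a$ in the symplectic case. The condition is $a+a^c+a^{c+1}\beta(u,u)=0$ in the unitary case and $a+a^2Q(u)=0$ in the orthogonal case. So $|G_Z|=c$ if $u$ is singular, and $|G_Z|=c+1$ otherwise. The invariants of $G_Z$ are generated by the linear forms vanishing at $u$ and one norm of degree $|G_Z|$. Hence $\delta(G_Z)=|G_Z|-1$. Finally, $E_Z=G_Z$ if $u\in W$, and $E_Z=1$ otherwise. Now apply the hyperplane formula.
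\end{proof}

For a graded subalgebra $A\subseteq S$, let $\ini(A)$ be the span of the initial forms of its elements. It is the associated graded algebra for the filtration $A_{\le j}$ by $y$-degree. We use the following standard facts.

\begin{lem}\label{lift_lem}
Suppose $h_1,\ldots,h_r\in A$ are homogeneous and their initial forms generate $\ini(A)$. Then the $h_i$ generate $A$. Every bihomogeneous relation among the $\ini(h_i)$ becomes a relation among the $h_i$ after adding monomials of lower $y$-degree. If $\ini(A)$ is Gorenstein, or a complete intersection, then so is $A$.
\end{lem}

\begin{proof}
By induction on $j$, the space $A_{\le j}$ is spanned by the monomials in the $h_i$ of $y$-degree at most $j$. This gives the first two claims. It also shows that the positively graded domain $\bigoplus_jA_{\le j}T^j$ is finitely generated. Its quotient by $T$ is $\ini(A)$ and its quotient by $T-1$ is $A$. Both properties lift from the first quotient and descend to the second.
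\end{proof}

\section{Unipotent Radicals and Sylow Subgroups}\label{rad_sec}

We use Notation~\ref{k_not} with $1\le k\le w$. For $0\le i\le N$ put $m_i=\min(k,N-i)$, and let
$$\B_k=\{\xi^a=\xi_0^{a_0}\cdots\xi_N^{a_N}\mid 0\le a_i<q^{m_i}\}.$$
Thus $m_i=k$ for $i<n'$, and $m_{N-j}=j$ for $0\le j<k$.

\begin{thm}\label{rad_thm}
The ring $S^E$ is free over the polynomial algebra $\F[x,\psi(z),Y]$ with basis $\B_k$. The ring $\ini(S^E)$ is free over $\F[x,\psi(z),v]$ with basis $\{\eta^a\mid\xi^a\in\B_k\}$.
\end{thm}

\begin{proof}
Let $\K=\F(x,z)$ and $R_s=\K[y_1^{cq^s},\ldots,y_k^{cq^s}]$. The Moore matrix $(x_l^{q^j})$ is invertible over $\K$. So the $k$ elements
$$L_{j,s}=\sum_{l=1}^kx_l^{q^j}y_l^{cq^s}\qquad(0\le j<k)$$
generate the $\K$-algebra $R_s$, and their $q$th powers generate $R_{s+1}$. The monomials in these elements with exponents less than $q$ therefore form a basis of $R_s$ over $R_{s+1}$. Consequently, the monomials in all the $L_{j,s}$ with $s<N$, with exponents less than $q$, form a basis of $R_0$ over $R_N=\K[v]$.

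For $j<m_i$ we have $\eta_i^{q^j}=L_{j,i+j}$, with $j<k$ and $i+j<N$. Writing each $a_i$ in base $q$ shows that the $\eta^a$ are distinct members of this basis. Thus the products of an element of $\B_k$ and a monomial in $x,\psi(z),Y$ have linearly independent initial forms. In particular $\B_k$ is linearly independent over $\F[x,\psi(z),Y]$, and the second assertion will follow from the first.

The elements $x,\psi(z),Y$ form a homogeneous system of parameters, since their vanishing forces $x=0$, $z=0$ and $y=0$ in turn. The product of their degrees is
$$q^{kn'}M^k=q^{kn'+k(k-1)/2}|E|=|\B_k|\cdot|E|.$$
Since $N+1=n'+k$ and $[n'+k]=q^k[n']+[k]$, twice the average degree of $\B_k$ is
\begin{align*}
\sum_{i=0}^N(q^{m_i}-1)(cq^i+1)&=n'q^k+cq^k[n']+[k]+kM-(n'+k)-c[n'+k]\\
&=n'(q^k-1)+k(M-1)-(c-1)[k].
\end{align*}
Lemmas~\ref{basis_lem} and~\ref{delta_lem} complete the proof.
\end{proof}

Let $R=\F[x,v]$. The group $\GL(W)\times G'$ preserves the $y$-degree, so it fixes each $\eta_i$. Since $\eta_N=\sum_lx_lv_l$, the actions of $\GL(W)$ on $\Span(x)$ and $\Span(v)$ are dual. The theorem of Chen and Wehlau \cite{CW} says that $R^{\GL(W)}$ is Gorenstein and is generated by $D_i(x)$ and $D_i(v)$ for $1\le i\le k$, together with
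\begin{equation}\label{u_eq}
\sum_lx_l^{q^j}v_l=\eta_{N-j}^{q^j}\qquad\text{and}\qquad\sum_lx_lv_l^{q^j}=\eta_{N+j}\qquad(0\le j<k).
\end{equation}
For $k=1$ this ring is $\F[x_1^{q-1},v_1^{q-1},x_1v_1]$, a complete intersection.

\begin{thm}\label{glue_thm}
Let $K$ be any subgroup of $G'$.
\begin{itemize}
\item[(i)] The ring $S^{K\ltimes E}$ is free over $\F[x,Y]\otimes\psi(S'^K)$ with basis $\B_k$.
\item[(ii)] The ring $S^{(\GL(W)\times K)\ltimes E}$ is generated by $\psi(S'^K)$ and
$$\xi_0,\ldots,\xi_{n-2},\qquad D_1(x),\ldots,D_k(x),\qquad d_1,\ldots,d_k.$$
The initial forms of these generators generate its initial algebra.
\item[(iii)] If $S'^K$ is Gorenstein, then so are both rings. If $S'^K$ is a complete intersection, then so is the first ring, and so is the second when $k=1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{rad_thm}, because $K$ fixes $x$, $Y$ and $\B_k$.

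Let $L$ be either $1$ or $\GL(W)$. Put $\Gamma=(L\times K)\ltimes E$ and $C_0=R^L\otimes\psi(S'^K)$. By Theorem~\ref{rad_thm},
$$\ini(S^\Gamma)\subseteq C:=\ini(S^E)^{L\times K}=\bigoplus_{\xi^a\in\B_k}C_0\,\eta^a.$$
For $L=1$ equality holds by (i). For $L=\GL(W)$, Lemma~\ref{in_lem} and \eqref{u_eq} show that $C$ is generated by the initial forms of the $\Gamma$-invariants listed in (ii); note that $N+k-1=n-2$. So equality holds again, and (ii) follows from Lemma~\ref{lift_lem}.

For either choice of $L$, the element $\eta_i^{q^{m_i}}$ lies in $(C_0)_+C$ for $0\le i\le N$. For $i\ge n'$ this follows from \eqref{u_eq}. For $i<n'$ it follows from
$$\sum_{s=0}^kD_s(x)\eta_{i+s}^{q^{k-s}}=\sum_ly_l^{cq^{i+k}}\sum_{s=0}^kD_s(x)x_l^{q^{k-s}}=0.$$
Comparing dimensions gives $C/(C_0)_+C\cong\F[T_0,\ldots,T_N]/(T_i^{q^{m_i}})$. Thus $C$ is free over $C_0$ and the fibre is a complete intersection. Hence $C$ is Gorenstein, or a complete intersection, whenever $C_0$ is \cite[2.3.5, 3.3.15]{BH}. Both properties are preserved by tensor products over $\F$, so (iii) follows from Lemma~\ref{lift_lem}.
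\end{proof}

\begin{thm}\label{sylow_thm}
Let $U$ be a Sylow $p$-subgroup of $G$. Then $S^U$ is a complete intersection. It is free over the polynomial algebra generated by the $U$-orbit products of a suitable basis of $V^*$, with basis
$$\{\xi_0^{a_0}\cdots\xi_{n-3}^{a_{n-3}}\mid0\le a_i<q^{\lfloor(n-1-i)/2\rfloor}\}.$$
\end{thm}

\begin{proof}
For $n\le2$, the invariants of a $p$-group are generated by the orbit products of a triangular basis. Suppose $n\ge3$, so that $w\ge1$, and take $k=1$. By \eqref{order_eq} we may assume $U=U'\ltimes E$, with $U'$ a Sylow $p$-subgroup of $G'$. By induction and Theorem~\ref{glue_thm}(iii), $S^U$ is a complete intersection.

The stabiliser of $y_1$ in $E$ is trivial and $|E|=M$, so $Y_1$ is the orbit product of $y_1$. The $E$-orbit of a non-zero $\mu\in\Span(z)$ is $\mu+\F x_1$, so $\psi$ takes the $U'$-orbit product of $\mu$ to its $U$-orbit product. By Theorem~\ref{glue_thm}(i), a basis of $S^U$ over the algebra generated by the orbit products consists of the elements $\psi(\xi'^b)\xi^a$, where $\xi'^b$ runs over the basis for $U'$ and $\xi^a\in\B_1$. By Lemma~\ref{psi_lem}, these are congruent modulo $x_1S^U$ to the monomials $\xi^{qb+a}$, which are those in the statement. Nakayama's lemma completes the proof.
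\end{proof}

By \cite{CHP}, it follows that $S^H$ is Cohen--Macaulay whenever $U\le H\le G$.

\section{Finite Classical Groups}\label{full_sec}

If $w=0$, then Lemma~\ref{hsop_lem} and \eqref{order_eq} give
\begin{equation}\label{aniso_eq}
S^G=\F[\xi_0,\ldots,\xi_{n-1}].
\end{equation}
For the rest of this section we assume $w\ge1$ and take $k=w$, so that $N=n-w-1$. Put
$$\Lambda=\F[\xi_0,\ldots,\xi_N,d_1,\ldots,d_w],\qquad\B=\Big\{\prod_{j=1}^{w-1}\xi_{N+j}^{a_j}\ \Big|\ 0\le a_j<q^{w-j}\Big\}.$$

\begin{thm}\label{full_thm}
The ring $S^G$ is a free $\Lambda$-module with basis $\B$. It is a complete intersection, generated by $\xi_0,\ldots,\xi_{n-2},d_1,\ldots,d_w$ subject to $w-1$ relations, of degrees $cq^{n-1}+q^j$ for $1\le j<w$.
\end{thm}

The main point is the linear independence of $\B$, which we prove in the larger ring $A=S^{G'\ltimes E}$. Since $V'$ has Witt index zero, \eqref{aniso_eq} and Theorem~\ref{glue_thm}(i) show that $A$ is free with basis $\B_w$ over
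$$\F[x,Y,\psi(\xi'_0),\ldots,\psi(\xi'_{n'-1})].$$
So $A$ is Cohen--Macaulay, and $\xi_0,\ldots,\xi_N$ is a regular sequence in $A$ by Lemma~\ref{hsop_lem}. Let $\mathfrak a$ be the ideal of $A$ which it generates.

\begin{lem}\label{quot_lem}
Put $g_j=\sum_{l=1}^wx_l^{q^j}Y_l$. The inclusion of $\F[x,Y]$ in $A$ induces an isomorphism
$$\overline A:=\F[x,Y]/(g_0,\ldots,g_{w-1})\cong A/\mathfrak a.$$
If $f\in A$ and $\ini(f)=h(x,v)$ for a polynomial $h$, then the image of $f$ in $\overline A$ is $h(x,Y)$ plus terms of lower degree in $Y$.
\end{lem}

\begin{proof}
The products of an element of $\B_w$ and a monomial in $x$, $Y$ and the $\psi(\xi_i')$, $i<n'$, form an $\F$-basis of $A$. Their initial forms are linearly independent by Theorem~\ref{rad_thm}. Hence the expansion of $f-h(x,Y)$ involves only basis elements of smaller $y$-degree than $f$. For $i<n'$ we have $i+w\le N$, so $\psi(\xi'_i)\in\mathfrak a$ by Lemma~\ref{psi_lem}. Every basis element other than a monomial in $x,Y$ therefore lies in $\mathfrak a$. It follows that $\F[x,Y]\to A/\mathfrak a$ is surjective, and that $f$ is congruent modulo $\mathfrak a$ to $h(x,Y)$ plus terms of lower degree in $Y$.

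Apply this to $f=\xi_{N-j}^{q^j}\in\mathfrak a$ for $0\le j<w$. By \eqref{u_eq}, we get $g_j+h_j\in\mathfrak a$ for some $h_j\in\F[x]$. All $\xi_i$ and all $Y_l$ vanish on $W'$, so $h_j=0$. Thus $\overline A$ maps onto $A/\mathfrak a$.

The zero set of $g_0,\ldots,g_{w-1}$ over $\overline\F$ has dimension at most $w$. Indeed, if $x,Fx,\ldots,F^{w-1}x$ span a space of dimension $r$, then $x$ lies in one of the finitely many $F$-stable subspaces of dimension $r$, and the equations impose $r$ independent linear conditions on $Y$. So the $g_j$ form a regular sequence, and $\overline A$ has Hilbert series
$$\frac{\prod_{j=0}^{w-1}(1-t^{M+q^j})}{(1-t)^w(1-t^M)^w}.$$
The Hilbert series of $A/\mathfrak a$ is
$$\frac{\prod_{i=0}^N(1-t^{q^{m_i}\deg\xi_i})}{(1-t)^w(1-t^M)^w\prod_{i<n'}(1-t^{q^w\deg\xi_i})}.$$
These are equal, since $m_i=w$ for $i<n'$ and $q^j\deg\xi_{N-j}=M+q^j$.
\end{proof}

\begin{lem}\label{ind_lem}
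The set $\B$ is linearly independent over $\Lambda$.
\end{lem}

\begin{proof}
Since $\xi_0,\ldots,\xi_N$ is a regular sequence, the $\mathfrak a$-adic associated graded ring of $A$ is a polynomial ring over $\overline A$ in their classes \cite[1.1.8]{BH}. So it suffices to show that the products of an element of $\B$ and a monomial in the $d_i$ are $\F$-linearly independent in $\overline A$. The ring $\overline A$ is graded by degree in $Y$. By Lemmas~\ref{in_lem} and~\ref{quot_lem}, up to terms of lower degree in $Y$, the images of $d_i$ and $\xi_{N+j}$ are $D_i(Y)$ and
$$\tau_j=\sum_{l=1}^wx_lY_l^{q^j}.$$
Let $\K$ be an algebraic closure of $\F(Y)$. Since the $D_i(Y)$ are algebraically independent, it is enough to show that the monomials $\prod_{j=1}^{w-1}\tau_j^{a_j}$ with $a_j<q^{w-j}$ are $\K$-linearly independent in $\overline A_\K=\overline A\otimes_{\F[Y]}\K$.

Over $\K$, the linear form $\tau_j$ in $x$ is defined for every integer $j$. Any $w$ consecutive ones form a basis of the linear forms, by the Moore determinant. As $g_j=\tau_{-j}^{q^j}$, we have
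$$\overline A_\K=\K[x]/(\tau_0,\tau_{-1}^q,\ldots,\tau_{1-w}^{q^{w-1}}),$$
which has dimension $q^{w(w-1)/2}$ over $\K$ and is generated by $\tau_1,\ldots,\tau_{w-1}$. For $1\le j<w$, write $\tau_j$ as a combination of $\tau_{j-w},\ldots,\tau_{j-1}$ and raise this equation to the power $q^{w-j}$. The terms in $\tau_{j-w},\ldots,\tau_0$ vanish in $\overline A_\K$, leaving
$$\tau_j^{q^{w-j}}\in\K[\tau_1,\ldots,\tau_{j-1}].$$
So our $q^{w(w-1)/2}$ monomials span $\overline A_\K$, and hence form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full_thm}]
We apply Lemma~\ref{basis_lem} to the parameters $h_i$ of Lemma~\ref{hsop_lem}. Since $\deg d_i=M(q^w-q^{w-i})$, formula \eqref{order_eq} gives $\prod_i\deg h_i=q^{w(w-1)/2}|G|=|\B|\cdot|G|$. Moreover,
\begin{align*}
\sum_i(\deg h_i-1)&=c[N+1]+wMq^w-M[w]-w,\\
2\bar b=\sum_{j=1}^w(q^{w-j}-1)(Mq^j+1)&=wMq^w+[w]-Mq[w]-w.
\end{align*}
As $c[N+1]+Mq[w]=c[n]$, the difference is $c[n]-(M+1)[w]=\delta(G)$. With Lemma~\ref{ind_lem}, this shows that $\B$ is a basis.

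For $1\le j<w$, expanding $\xi_{N+j}^{q^{w-j}}$ in this basis gives a relation $\rho_j\in\Lambda[T_1,\ldots,T_{w-1}]$ of degree $Mq^w+q^{w-j}$, where $T_i$ stands for $\xi_{N+i}$. A basis monomial $T^a$ has degree $M\sum a_iq^i+\sum a_i$. Here $\sum a_i<q^w$, and $q^w$ divides $Mq$. So if $T^a$ has the degree of $\rho_j$, then
$$\sum a_i=q^{w-j}\qquad\text{and}\qquad\sum a_iq^i=q^w.$$
If $a_i=0$ for all $i<j$, these equations force $T^a=T_j^{q^{w-j}}$, which is not a basis monomial. Hence $\rho_j\equiv T_j^{q^{w-j}}$ modulo $(\Lambda_+,T_1,\ldots,T_{j-1})$. The $\rho_j$ and the $h_i$ thus form a system of parameters for $\Lambda[T]$, so the $\rho_j$ form a regular sequence. The quotient $\Lambda[T]/(\rho_1,\ldots,\rho_{w-1})$ maps onto $S^G$ and has the same Hilbert series, so it is isomorphic to $S^G$.
\end{proof}

\begin{exam}
For every $q$, the invariants of ${\rm O}_6^-(\F_q)$ form a hypersurface. The generators have degrees $2$, $q+1$, $q^2+1$, $q^3+1$, $q^4+1$, $q^5-q^4$ and $q^5-q^3$, and the relation has degree $q^5+q$.
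\end{exam}

\section{Parabolic Subgroups}\label{para_sec}

Suppose $w\ge1$. By a parabolic subgroup of $G$ we mean the stabiliser $P$ of a flag $W_1\subset\cdots\subset W_\ell$ of non-zero totally singular subspaces, where $\ell\ge0$. By Witt's theorem we may take $W_s=\Span(e_1,\ldots,e_{k_s})$, where
$$0=k_0<k_1<\cdots<k_\ell\le k_{\ell+1}=w.$$
Put $r_s=k_s-k_{s-1}$. Let $V_s$ and $\psi_s$ be the space $V'$ and the map $\psi$ of Notation~\ref{k_not} for $k=k_s$; thus $V_0=V$ and $\psi_0$ is the identity. For $1\le i\le r_s$, define the $P$-invariants
\begin{align*}
D_{s,i}&=\psi_{s-1}\big(D_i(x_{k_{s-1}+1},\ldots,x_{k_s})\big)&&(1\le s\le\ell),\\
d_{s,i}&=\psi_{s-1}\big(d_i(V_{s-1})\big)&&(1\le s\le\ell+1).
\end{align*}
Their degrees are $q^{k_s-i}(q^i-1)$ and $cq^{n-1-k_{s-1}-i}(q^i-1)$ respectively.

\begin{thm}\label{gen_thm}
The ring $S^P$ is generated by $\xi_0,\ldots,\xi_{n-2}$, the $D_{s,i}$ and the $d_{s,i}$. These $n-1+k_\ell+w$ elements form a minimal generating set unless $q=2$, $\ell\ge1$ and $r_1=1$. In that case, omitting $\xi_{n-2}$ gives a minimal generating set.
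\end{thm}

\begin{proof}
We prove generation by induction on $\ell$, the case $\ell=0$ being Theorem~\ref{full_thm}. For $\ell\ge1$, take $k=k_1$. Then
\begin{equation}\label{P_eq}
P=(\GL(W)\times P')\ltimes E,
\end{equation}
where $P'\le G'$ is the stabiliser of the flag induced on $V'$. By induction, or by \eqref{aniso_eq} if $k=w$, the ring $S'^{P'}$ is generated by $\xi'_0,\ldots,\xi'_{n'-1}$ and the elements $D'_{s,i}$ and $d'_{s,i}$ attached to this flag. The product formula for $\psi$ gives $\psi(D'_{s,i})=D_{s+1,i}$ and $\psi(d'_{s,i})=d_{s+1,i}$. For $i<n'$ we have $i+k\le n-2$, so by Lemma~\ref{psi_lem} the element $\psi(\xi_i')$ is a polynomial in $\xi_0,\ldots,\xi_{n-2}$ and the $D_{1,j}$. Now apply Theorem~\ref{glue_thm}(ii).

For minimality, suppose that a homogeneous linear combination of the generators lies in $(S^P_+)^2$. We first restrict to $\Span(e_1,\ldots,e_w)$. The $\xi_i$ and the $D_{s,i}$ restrict to zero. By Lemma~\ref{in_lem}, $d_{s,i}$ restricts to a power of $D_i(y_{k_{s-1}+1},\ldots,y_w)$. Descending induction on $s$ shows that these $w$ restrictions have only the trivial common zero, so they are algebraically independent. Hence no $d_{s,i}$ occurs in the combination.

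Next we restrict to $\Span(f_1,\ldots,f_{k_\ell})$. This maps $S^P$ into the invariants of $P\cap\GL(W_\ell)$ in $\F[x_1,\ldots,x_{k_\ell}]$ and sends each $\xi_i$ to zero. The $D_{s,i}$ form a system of parameters for the latter ring, and the product of their degrees is $|P\cap\GL(W_\ell)|$. So they generate it freely, and no $D_{s,i}$ occurs in the combination.

The $\xi_i$ have distinct degrees, so it remains to decide when $\xi_i\in(S^P_+)^2$ for some $i\le n-2$. The monomial $x_1y_1^{cq^i}$ occurs in $\xi_i$. If it occurs in a product $fh$ of homogeneous invariants of positive degree, then one factor, say $h$, is non-zero at $e_1$. By Lemma~\ref{in_lem} with $k=1$, the only generator which is non-zero at $e_1$ is $d_{1,1}=d_1$. Therefore
$$cq^i\ge\deg h\ge\deg d_1=cq^{n-2}(q-1).$$
This forces $q=2$, $i=n-2$ and $\deg f=1$. There is a generator of degree one only if $\ell\ge1$ and $r_1=1$, or if $\ell=0$ and $n=2$. In the second case there are just two generators, and neither can be redundant.

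Finally, suppose $q=2$, $\ell\ge1$ and $r_1=1$. Then $P=P'\ltimes E$, and each $\psi(\xi'_i)$ lies in $(S_+^P)^2$ by Lemma~\ref{psi_lem}. By Theorem~\ref{glue_thm}(i), $S^P$ is generated by $x_1,Y_1,\xi_0,\ldots,\xi_{n-3}$ and the $D_{s,i}$ and $d_{s,i}$ with $s\ge2$. This list has one element fewer than ours, so by the above $\xi_{n-2}\in(S^P_+)^2$.
\end{proof}

The following was conjectured in the final remark of \cite[\S 5]{Glue}.

\begin{coro}\label{conj_cor}
Suppose $G$ is symplectic, and let $\widehat P$ be the stabiliser in $\GL(V)$ of all the $W_s$ and $W_s^\perp$. Then $S^P$ is generated by $\xi_0,\ldots,\xi_{n-2}$ and part of a polynomial generating set for $S^{\widehat P}$. It is a free $S^{\widehat P}$-module with a basis of monomials in the $\xi_i$.
\end{coro}

\begin{proof}
Here the $d_i(V_{s-1})$ are Dickson invariants, so $\widehat P$ fixes the $d_{s,i}$ as well as the $D_{s,i}$. Adjoin the images under $\psi_\ell$ of the remaining $r_{\ell+1}$ Dickson invariants of $V_\ell$. The result is a homogeneous system of parameters with degree product $|\widehat P|$, so it generates $S^{\widehat P}$. The ring $S^P$ is Cohen--Macaulay, since $P$ contains a Sylow $p$-subgroup, and so it is free over $S^{\widehat P}$. By Theorem~\ref{gen_thm}, the monomials in the $\xi_i$ span it. By Nakayama's lemma they contain a basis.
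\end{proof}

\begin{thm}\label{ci_thm}
The ring $S^P$ is Gorenstein. It is a complete intersection if and only if $r_1=\cdots=r_\ell=1$.
\end{thm}

We first treat the smallest case in which the condition fails. For the symplectic group, the conclusion was predicted in \cite[\S 5]{Glue} and checked there by computer for $q=3$ and $q=5$.

\begin{lem}\label{four_lem}
If $n=4$ and $P$ is the stabiliser of a totally singular plane, then $S^P$ is not a complete intersection.
\end{lem}

\begin{proof}
By Theorem~\ref{gen_thm}, $S^P$ is minimally generated by $\xi_0,\xi_1,\xi_2,D_1(x),D_2(x),d_1,d_2$. So it is the quotient of a polynomial ring in seven variables by an ideal $I$ of height three, and $I\subseteq\mathfrak m^2$, where $\mathfrak m$ is generated by the variables. By Theorem~\ref{glue_thm}(ii), $\ini(S^P)$ is generated by $\eta_0,\eta_1,\eta_2$, $\alpha_i=D_i(x)$ and $\gamma_i=D_i(v)$.

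We use relations for a vector and a covector from \cite{CW} and \cite{Chen}, which can be derived as follows. By \eqref{u_eq}, the product of the Moore determinants of $x$ and $v$ is $\Delta=\eta_1^{q+1}-\eta_0^q\eta_2$, so $\alpha_2\gamma_2=\Delta^{q-1}$. The definition of the Dickson invariants gives
$$\alpha_2\eta_2+\alpha_1\eta_1^q+\eta_0^{q^2}=0\qquad\text{and}\qquad\gamma_2\eta_0^q+\gamma_1\eta_1^q+\eta_2^q=0.$$
Put $\Phi=(\Delta^{q-1}-(\eta_0^q\eta_2)^{q-1})/\eta_1^q$, a polynomial in the $\eta_i$. Multiply the displayed equations by $\gamma_2$ and $\alpha_2$ respectively, substitute in each from the other, and cancel $\eta_1^q$. This yields the last two of the four relations
\begin{gather*}
\alpha_2\eta_2+\alpha_1\eta_1^q+\eta_0^{q^2}=0,\qquad\alpha_2\gamma_2-\Delta^{q-1}=0,\\
\alpha_1\gamma_2-\gamma_1\eta_0^{q(q-1)}+\eta_2\Phi=0,\qquad\alpha_2\gamma_1-\alpha_1\eta_2^{q-1}+\eta_0^q\Phi=0.
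\end{gather*}
Each is bihomogeneous and begins with a quadratic monomial which occurs in none of the others. Lift them to $I$ by Lemma~\ref{lift_lem}. Given a non-trivial linear combination of the lifts, choose a relation of greatest $y$-degree among those used. Its first monomial cannot cancel. The lifts are therefore linearly independent modulo $\mathfrak m^3\supseteq\mathfrak mI$, so $I$ needs at least four generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci_thm}]
For $\ell=0$ the ring is a complete intersection, by Theorem~\ref{full_thm} or, when the Witt index is zero, by \eqref{aniso_eq}. Induction using \eqref{P_eq} and Theorem~\ref{glue_thm}(iii) shows that $S^P$ is always Gorenstein, and is a complete intersection if $r_1=\cdots=r_\ell=1$.

Suppose $r_s\ge2$ for some $s\le\ell$. Put $j=k_{s-1}+1$ and $Z=\Span(e_j,e_{j+1},f_j,f_{j+1})$. The pointwise stabiliser $H$ of $Z^\perp$ in $P$ is the stabiliser of $\Span(e_j,e_{j+1})$ in the isometry group of $Z$. By Lemma~\ref{four_lem}, $S^H=\F[Z]^H\otimes\F[Z^\perp]$ is not a complete intersection. Kemper \cite[Theorem B]{Kem} proved that the complete intersection property passes from the invariants of a finite group to those of the pointwise stabiliser of any subspace. Hence $S^P$ is not a complete intersection.
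\end{proof}

\begin{exam}\label{defect_ex}
The polar form must be assumed non-degenerate. Take $q=4$ and $Q=xy+z^2$. The stabiliser of the singular line $x=z=0$ is generated by the four maps $(x,y,z)\mapsto(x,y+a^2x,z+ax)$ and the map $(x,y,z)\mapsto(\omega x,\omega^{-1}y,z)$, where $\omega$ has order three. The invariants of the first four maps form the polynomial algebra $\F[Q,x,y^2+xz]$. The last map fixes $Q$ and multiplies both other generators by $\omega$. So the ring of invariants is a polynomial extension of the homogeneous coordinate ring of the twisted cubic, and is not Gorenstein.
\end{exam}

\section{Steenrod Operations and Special Subgroups}\label{app_sec}

Recall that the total Steenrod operation $\sum_j\mathcal P^j$ is the algebra endomorphism of $S$ taking $X$ to $X+FX$, where $\mathcal P^j$ raises degree by $j(q-1)$. Campbell, Shank and Wehlau conjectured in \cite[\S 1]{CSW25} that the invariants of a finite classical group need at most two generators as an algebra over the Steenrod algebra. With their result for odd dimension in even characteristic, the next corollary proves this for all symplectic, unitary and orthogonal groups.

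\begin{coro}
As an algebra over the Steenrod algebra, $S^G$ is generated by $\xi_0$ and $d_1$ if $w\ge1$, and by $\xi_0$ if $w=0$.
\end{coro}

\begin{proof}
Expanding $\xi_i(X+FX)$ gives $\mathcal P^{cq^i}(\xi_i)=\xi_{i+1}$, which settles the case $w=0$. Otherwise take $k=w$. For $1\le i<w$ we have $\mathcal P^{q^{w-i-1}}(D_i(y))=\pm D_{i+1}(y)$; see \cite{Wil}. By Lemma~\ref{in_lem}, the invariant $\mathcal P^{Mq^{w-i-1}}(d_i)\mp d_{i+1}$ vanishes on $W$. Write it as a homogeneous polynomial in the generators of Theorem~\ref{full_thm}. The $d_j$ are algebraically independent on $W$, so every term involves some $\xi_j$. By degree, no term involves $d_j$ with $j>i$. The result follows by induction on $i$.
\end{proof}

In the orthogonal case, let $\Omega$ denote the kernel of the spinor norm on ${\rm SO}$ if $q$ is odd, and the kernel of the Dickson homomorphism $G\to\mathbb Z/2$ if $q$ is even.

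\begin{coro}\label{special_cor}
For $n\ge2$, the rings of invariants of ${\rm SU}$, ${\rm SO}$ and $\Omega$ are complete intersections.
\end{coro}

\begin{proof}
We show that each ring is obtained from $S^G$ by adjoining variables subject to monic equations. We use the fact that $G$ is generated by pseudoreflections unless $G={\rm O}_4^+(\F_2)$ \cite{Dieu}.

Suppose first that $G$ is unitary, or orthogonal with $q$ odd. We follow the usual argument for relative invariants \cite{Nak}. The non-singular lines of $V^*$ form one $G$-orbit in the unitary case and two in the orthogonal case. For each orbit $\mathcal O$, let $\theta_{\mathcal O}$ be the product of one form from each line; it is a semi-invariant. Let $g$ generate the cyclic group of order $c+1$ which fixes the kernel of a non-singular form $\lambda$ pointwise. Then $\lambda\cdot g=\zeta\lambda$ with $\zeta$ of order $c+1$, and $g$ acts trivially on $S/\lambda S$. So $g$ multiplies a semi-invariant by $\zeta^a$, where $a$ is the multiplicity of $\lambda$ as a factor. Transvections fix every semi-invariant. It follows that the semi-invariants of $G$ span the free $S^G$-module with basis
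$$\Big\{\prod_{\mathcal O}\theta_{\mathcal O}^{a_{\mathcal O}}\ \Big|\ 0\le a_{\mathcal O}\le c\Big\}.$$
The quotient of $G$ by ${\rm SU}$ or $\Omega$ is abelian of exponent dividing $q-1$, and its order, $c+1$ or $4$, is the size of this basis. So this module is $S^{\rm SU}$ or $S^\Omega$, and the defining equations express each $\theta_{\mathcal O}^{c+1}$ as an element of $S^G$. In the orthogonal case we also get $S^{\rm SO}=S^G\oplus S^G\theta$, where $\theta=\prod_{\mathcal O}\theta_{\mathcal O}$.

Now let $G$ be orthogonal with $q$ even, so that ${\rm SO}=G$. Let $\theta$ be the product of one form from each non-singular line. It is invariant, since either $q=2$ or $G$ is generated by involutions. For $h\in S^\Omega$ and any reflection $\sigma$, the transfer $\Tr_\Omega^G(h)$ equals $h+h\cdot\sigma$, so it is divisible by $\theta$. It suffices to find $f\in S^\Omega$ with $\Tr_\Omega^G(f)=\theta$. Indeed, $h-f\,\Tr_\Omega^G(h)/\theta$ then lies in $S^G$, and so $S^\Omega=S^G\oplus S^Gf$.

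Take $k=(n-2)/2$, a reflection $\sigma\in G'$, and $\mu\in\Span(z)$ with $\lambda=\mu+\mu\cdot\sigma\ne0$. Let $U_0\le\Omega$ be generated by $E$ and a Sylow $2$-subgroup of $\GL(W)$. By \eqref{order_eq}, $U=\langle\sigma\rangle\ltimes U_0$ has odd index in $G$. The $U$-invariant $\psi(\lambda)$ is a product of pairwise non-proportional non-singular forms, so it divides $\theta$. Thus $f_0=\theta\,\psi(\mu)/\psi(\lambda)$ lies in $S^{U_0}$, and $\Tr_{U_0}^U(f_0)=\theta$. For $f=\Tr_{U_0}^\Omega(f_0)$ we obtain $\Tr_\Omega^G(f)=\Tr_U^G(\theta)=\theta$.
\end{proof}

\begin{rem}
The bound of two Steenrod generators does not extend to special orthogonal groups. For $q$ odd, the invariants of ${\rm SO}_3(\F_q)$ are generated by $\xi_0,\xi_1,d_1,\theta$, of degrees $2$, $q+1$, $q^2-q$ and $q^2$. Steenrod operations preserve the parity of the degree and the property of vanishing at $e_1$. A homogeneous generating set over the Steenrod algebra must therefore contain a multiple of $\xi_0$, an element of degree at most $q^2-q$ which is non-zero at $e_1$, and an element of odd degree. These three elements are distinct.
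\end{rem}

\begin{thebibliography}{99}

\bibitem{Ben} D.~J. Benson, \emph{Polynomial invariants of finite groups}, Cambridge University Press, 1993.

\bibitem{BCB} D.~J. Benson and W.~W. Crawley-Boevey, \emph{A ramification formula for Poincar\'e series, and a hyperplane formula for modular invariants}, Bull. London Math. Soc. \textbf{27} (1995), 435--440.

\bibitem{BC} A. Broer and J. Chuai, \emph{Modules of covariants in modular invariant theory}, Proc. London Math. Soc. \textbf{100} (2010), 705--735.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CHP} H.~E.~A. Campbell, I. Hughes and R.~D. Pollack, \emph{Rings of invariants and $p$-Sylow subgroups}, Canad. Math. Bull. \textbf{34} (1991), 42--47.

\bibitem{CSW24} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau, \emph{Invariants of finite orthogonal groups of plus type in odd characteristic}, arXiv:2407.01152.

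\bibitem{CSW25} H.~E.~A. Campbell, R.~J. Shank and D.~L. Wehlau, \emph{Invariants of the finite orthogonal groups in odd dimension and even characteristic}, arXiv:2507.18579.

\bibitem{Chen} Y. Chen, \emph{Relations between modular invariants of a vector and a covector in dimension two}, arXiv:2008.09139.

\bibitem{Glue} Y. Chen, R.~J. Shank and D.~L. Wehlau, \emph{Modular invariants of finite gluing groups}, arXiv:1910.02659.

\bibitem{CW} Y. Chen and D.~L. Wehlau, \emph{Modular invariants of a vector and a covector: a proof of a conjecture of Bonnaf\'e and Kemper}, J. Algebra \textbf{472} (2017), 195--213.

\bibitem{CJ} H. Chu and S.-Y. Jow, \emph{Polynomial invariants of finite unitary groups}, J. Algebra \textbf{302} (2006), 686--719.

\bibitem{DK} H. Derksen and G. Kemper, \emph{Computational invariant theory}, Springer, 2002.

\bibitem{Dieu} J. Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, third edition, Springer, 1971.

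\bibitem{Elm} J. Elmer, \emph{Cohen--Macaulay modules of covariants for cyclic $p$-groups}, arXiv:2506.03677.

\bibitem{FF} J.~N.~M. Ferreira and P. Fleischmann, \emph{The invariant rings of the Sylow groups of $GU(3,q^2)$, $GU(4,q^2)$, $Sp(4,q)$ and $O^+(4,q)$ in the natural characteristic}, J. Symbolic Comput. \textbf{79} (2017), 356--371.

\bibitem{Kem} G. Kemper, \emph{Loci in quotients by finite groups, pointwise stabilizers and the Buchsbaum property}, J. Reine Angew. Math. \textbf{547} (2002), 69--96.

\bibitem{KRS} P.~H. Kropholler, S. Mohseni Rajaei and J. Segal, \emph{Invariant rings of orthogonal groups over $\F_2$}, Glasgow Math. J. \textbf{47} (2005), 7--54.

\bibitem{Nak} H. Nakajima, \emph{Relative invariants of finite groups}, J. Algebra \textbf{79} (1982), 218--234.

\bibitem{Tay} D.~E. Taylor, \emph{The geometry of the classical groups}, Heldermann, 1992.

\bibitem{Wil} C. Wilkerson, \emph{A primer on the Dickson invariants}, Contemp. Math. \textbf{19} (1983), 421--434.

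\end{thebibliography}

\end{document}
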